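\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[On the torsion of Milnor fiber boundaries]
{On the torsion of Milnor fiber boundaries of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, 32S55; Secondary 52C35, 57M10.}

\keywords{line arrangement, Milnor fiber boundary, torsion, Aomoto complex, graph manifold}

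\begin{abstract}
The boundary $\partial F$ of the Milnor fiber of an arrangement of $n$ lines in the complex projective plane is a closed 3-manifold. N\'emethi and Szil\'ard computed its first Betti number and asked for a formula for the torsion subgroup $T$ of $H_1(\partial F,\Z)$. We determine $T$ for every line arrangement, see Theorem 4.2. Besides the multiplicities of the intersection points, the answer involves the cocycles of the Aomoto complex modulo the divisors of $n$. It follows that $T$ is killed by $n$, and that $T=0$ only for pencils and near-pencils, see Theorem 4.8. For an arrangement with only double and triple points, we show in Corollary 4.9 how to recover the first Betti number of the Milnor fiber itself from the order of $T$.
\end{abstract}

\maketitle

\section{Introduction} \label{s0}

Let $\A$ be an arrangement of $n\ge 2$ lines in $\PP^2=\PP^2(\C)$, with reduced equation $f=0$, and let $F$ be the compact Milnor fiber of $f$ at the origin of $\C^3$. The boundary $\partial F$ is a graph manifold which depends only on the intersection lattice of $\A$, and its first Betti number depends only on the multiplicities $\mu_p$ of the intersection points, see N\'emethi and Szil\'ard \cite{NS}, Chapter 19. They asked for a formula for the torsion subgroup $T$ of $H_1(\partial F,\Z)$, see \cite{NS}, Problem 24.4.19.

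For a generic arrangement they conjectured that $T\simeq (\Z/n)^{\chi}$, where $\chi$ is the Euler characteristic of the complement of $\A$. This was proved by Sugawara \cite{Su1}, who proposed further conjectures on $T$ and later obtained, under additional hypotheses, a lower bound for the number of its summands of even order \cite{Su2}.

In this paper we solve the problem for all line arrangements, see Theorem \ref{t1}. The simplest part of the answer is the equality
\begin{equation} \label{e0}
|T|=\frac{n^{\chi}\cdot |H_n|^2}{\prod_p \gcd(n,\mu_p)^{\mu_p-2}},
\end{equation}
where $H_n$ is the first cohomology group of the Aomoto complex of $\A$, with coefficients in $\Z/n$ and all weights equal to 1. So the multiplicities do not determine $T$. For instance, $T$ distinguishes the Pappus arrangement from a non-Pappus one, see Example \ref{ex1}.

To get the structure of $T$, and not only its order, we consider for each divisor $m$ of $n$ the Aomoto cocycles modulo $m$ which lift modulo $n$ at every intersection point. They carry a symmetric bilinear form, and its radical enters the formula. In many cases the local lifts can be replaced by a global one, and then $T$ is given by the multiplicities and the Aomoto--Betti numbers, see Corollary \ref{c2}.

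As consequences we obtain three properties of $T$ conjectured by Sugawara. The group $T$ is killed by $n$; it is isomorphic to $(\Z/n)^{\chi}$ when all the multiplicities $\mu_p\ge 3$ are prime to $n$, see Corollary \ref{c3}; and it vanishes only for pencils and near-pencils, see Theorem \ref{t2}. In Corollary \ref{c4} we combine \eqref{e0} with results of Papadima and Suciu \cite{PS1}, \cite{PS2} and of Xie, Yu and Zheng \cite{XYZ} to relate $T$ to $b_1(F)$.

The proof does not use the plumbing graph of $\partial F$ constructed in \cite{NS}. It starts from the description of $\partial F$ as a cyclic cover of the boundary manifold of $\A$, for which see Suciu \cite{S}.

\section{Cocycles and locally liftable cocycles} \label{s1}

Let $P$ be the set of intersection points of $\A$, double points included, and let $b=|P|$. For $p\in P$, let $\A_p$ be the set of lines of $\A$ through $p$ and set
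$$\mu_p=|\A_p|,\qquad g_p=\gcd(n,\mu_p),\qquad n_p=n/g_p.$$
The complement $U$ of $\A$ in $\PP^2$ has Euler characteristic
\begin{equation} \label{e1}
\chi=3-2n+\sum_{p}(\mu_p-1)=b-2n+3+\sum_p(\mu_p-2).
\end{equation}

We set $R=\Z/n$. For a vector $u$ indexed by a finite set $X$, we write $\deg u$ for the sum of its coordinates, $u\cdot u'$ for the standard scalar product, and $\one$ for the vector with all coordinates equal to 1. The vectors of degree zero form a direct summand $R^X_0$ of $R^X$. For an abelian group $G$, the kernel of the multiplication by $m$ is denoted by $G[m]$.

For each $p\in P$, consider the Laplacian of the complete graph on $\A_p$,
$$\Om_p:\Z^{\A_p}\to\Z^{\A_p},\qquad \Om_p(u)=\mu_pu-(\deg u)\one .$$
It is a symmetric operator and it kills $\one$. Let $V=\bigoplus_p\Z^{\A_p}$, with standard basis $x_{p\ell}$ for $\ell\in\A_p$, and let $\Om=\bigoplus_p\Om_p$. Denote the standard basis of $\Z^{\A}$ by $e_\ell$ and define two maps, transposed to each other,
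$$\iota:\Z^{\A}\to V,\quad \iota(e_\ell)=\sum_{p\in\ell}x_{p\ell},\qquad \pi:V\to\Z^{\A},\quad \pi(x_{p\ell})=e_\ell.$$
The $p$-component of $\iota(\tau)$ is the restriction $\tau_p$ of $\tau$ to $\A_p$. Two lines meet in exactly one point, hence $\pi\Om\iota(e_\ell)=\sum_{\ell'\ne\ell}(e_\ell-e_{\ell'})$. In other words,
\begin{equation} \label{e2}
\pi\Om\iota(\tau)=n\tau-(\deg\tau)\one .
\end{equation}
We keep the same names for the reductions of these maps modulo an integer.

\begin{definition} \label{d1}
Let $m$ be a positive divisor of $n$. A vector $\tau\in(\Z/m)^{\A}$ is a {\it cocycle} if $\Om_p(\tau_p)=0$ for all $p\in P$. It is {\it locally liftable} if each $\tau_p$ is the reduction of a vector $z_p\in R^{\A_p}$ with $\Om_p(z_p)=0$. We denote by $H_m$ the group of cocycles modulo the constant vectors, and by $S_m\subset H_m$ the subgroup of locally liftable classes.
\end{definition}

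If $m$ is prime to $n/m$, in particular if $m=n$, then every cocycle modulo $m$ lifts to a cocycle modulo $n$ by the Chinese Remainder Theorem, and $S_m=H_m$.

\begin{rk} \label{r1}
Let $A^*$ be the Orlik--Solomon algebra over $\Z/m$ of the central arrangement $f=0$ in $\C^3$, and let $\sigma=\sum_\ell e_\ell\in A^1$. Then $A^2=\bigoplus_pA^2_p$, the standard derivation $\partial$ is injective on each $A^2_p$, and $\partial(\sigma_p\wedge\tau_p)=\Om_p(\tau_p)$. Hence $H_m=H^1(A^*,\sigma\wedge)$. For this description of the cocycles of the Aomoto complex, see Falk \cite{F} and \cite{PS2}, Lemma 3.1. When $q$ is a prime dividing $n$, the dimension $\beta_q$ of $H_q$ over $\Z/q$ is the {\it Aomoto--Betti number} of $\A$ modulo $q$.
\end{rk}

The condition of local liftability is made explicit by the next lemma.

\begin{lem} \label{l1}
The kernel of $\Om_p$ on $R^{\A_p}$ is $R\one+n_pR^{\A_p}_0$. Its image is isomorphic to $\Z/n\oplus(\Z/n_p)^{\mu_p-2}$.
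\end{lem}

\proof
Write $\mu=\mu_p$ and let $x_1,\dots,x_\mu$ be the standard basis. Since $n$ divides $\mu n_p$, the indicated subgroup lies in the kernel. Conversely, let $z$ be in the kernel. After subtracting a constant vector we may assume that $z_1=0$. The first coordinate of $\Om_p(z)$ gives $\deg z=0$, and the other coordinates then give $\mu z_j=0$, that is $z_j\in n_pR$. Hence $z=\sum_jz_j(x_j-x_1)\in n_pR_0^{\A_p}$.

Set $d_j=x_j-x_1$. The module $R^{\A_p}/R\one$ is free with basis $x_1,d_2,\dots,d_{\mu-1}$, and in it $d_\mu=-\mu x_1-d_2-\dots-d_{\mu-1}$. The relation $n_pd_\mu=0$ therefore follows from the relations $n_pd_j=0$ for $j<\mu$. This gives the second claim.
\endproof

Let $W=\Om(V/nV)\subset V/nV$. By Lemma \ref{l1},
\begin{equation} \label{e3}
W\simeq(\Z/n)^b\oplus\bigoplus_p(\Z/n_p)^{\mu_p-2}.
\end{equation}
Since $\Om$ is symmetric, the formula
$$\langle\Om u,\Om u'\rangle=u\cdot\Om u'=\Om u\cdot u'$$
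defines a symmetric bilinear form on $W$ with values in $R$. It is nondegenerate, since $u\cdot w=0$ for all $u\in V/nV$ implies $w=0$. Hence every subgroup $X\subset W$ satisfies $|X|\,|X^\perp|=|W|$ and $X^{\perp\perp}=X$. Moreover $(mW)^\perp=W[m]$.

Consider now
$$\delta=\Om\iota:R^{\A}\to W,\qquad I=\delta(R_0^{\A}),\qquad N=R^{\A}_0/R\one .$$
Note that $\one$ has degree zero in $R$, and that $N$ is a free $R$-module of rank $n-2$. For $\tau,\tau'\in R^{\A}$ and $w\in W$ we have, using \eqref{e2},
\begin{equation} \label{e4}
\langle\delta\tau,w\rangle=\tau\cdot\pi(w),\qquad \langle\delta\tau,\delta\tau'\rangle=-\deg\tau\,\deg\tau'.
\end{equation}
It follows that
\begin{equation} \label{e5}
I\subset\delta(R^{\A})\subset I^\perp=\{w\in W\mid\pi(w)\in R\one\}.
\end{equation}

By \eqref{e2}, a cocycle modulo $m$ has degree zero. So $H_m$ and $S_m$ are subgroups of $N/mN$, and each of their elements has a representative in $R^{\A}_0$. A vector $\tau\in R_0^{\A}$ represents an element of $S_m$ exactly when one can write
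\begin{equation} \label{e6}
\tau_p=z_p+mu_p,\qquad z_p,u_p\in R^{\A_p},\quad\Om_p(z_p)=0,
\end{equation}
for all $p$, that is, exactly when $\delta\tau\in mW$.

\begin{lem} \label{l2}
With the notation \eqref{e6} for $\tau$ and similarly for $\tau'$, the formula
$$B_m(\tau,\tau')=m\sum_pu_p\cdot\Om_p(u'_p)\in R$$
defines a symmetric bilinear form on $S_m$. If $S_m^0\subset S_m$ denotes its radical, then
\begin{equation} \label{e7}
\frac{|I\cap mW|}{|I|}=\frac{|S_m|}{m^{n-2}},\qquad\frac{|I\cap mI^\perp|}{|I|}=\frac{|S^0_m|}{m^{n-2}}.
\end{equation}
The image of $H_n$ in $S_m$ is contained in $S^0_m$.
\end{lem}

\proof
The vectors $w=(\Om_pu_p)_p$ and $w'=(\Om_pu'_p)_p$ satisfy $mw=\delta\tau$ and $mw'=\delta\tau'$, and
$$B_m(\tau,\tau')=m\langle w,w'\rangle=\langle\delta\tau,w'\rangle=\langle w,\delta\tau'\rangle .$$
The last two expressions show that $w$ and $w'$ may be replaced by any solutions in $W$ of $mw=\delta\tau$ and $mw'=\delta\tau'$. If $\tau\in R\one+mR_0^{\A}$, we can take $w\in I$, and then $B_m(\tau,\tau')=0$ by \eqref{e5}. Hence $B_m$ is a well defined symmetric bilinear form on $S_m$.

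As $\tau'$ varies, $\delta\tau'$ runs through $I\cap mW$. So $\tau$ represents an element of $S_m^0$ if and only if
$$w\in(I\cap mW)^\perp=I^\perp+W[m],$$
which is equivalent to $\delta\tau\in mI^\perp$. This holds in particular when $\delta\tau=0$.

We have shown that the inverse images of $I\cap mW$ and $I\cap mI^\perp$ under the surjection $\delta:N\to I$ are the inverse images of $S_m$ and $S_m^0$ under the surjection $N\to N/mN$. Comparing their indices in $N$ gives \eqref{e7}.
\endproof

The pair $(S_m,B_m)$ is an elementary analogue of a Selmer group with its Cassels--Tate pairing. It is often very simple, as we now show. Fix a prime $q$ dividing $n$. Let $q^s$ and $q^{v_p}$ be the largest powers of $q$ dividing $n$ and $g_p$, and let $v$ be the maximum of the $v_p$ over the points with $\mu_p\ge3$. We set $v=0$ if there are no such points.

\begin{prop} \label{p1}
The group $H_{q^s}$ is killed by $q^v$. Assume that it is a free $\Z/q^v$-module, which is automatic if $v\le1$ or if $\beta_q=0$. Then, for $1\le j\le s$,
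$$|S_{q^j}|=|S^0_{q^j}|=q^{e\beta_q},\qquad\text{where } e=\max(0,\,j-s+v).$$
\end{prop}

\proof
Let $\tau$ be a locally liftable cocycle modulo $q^j$. At a double point, $\tau_p$ is constant. At any other point, $\tau_p$ is constant modulo $q^{\min(j,s-v)}$ by Lemma \ref{l1}. Since any two lines meet, $\tau$ is constant modulo $q^{\min(j,s-v)}$. Therefore $S_{q^j}$ is killed by $q^e$. For $j=s$ this is the first claim.

The elements of $N/q^jN$ killed by $q$ have the form $q^{j-1}\tau'$, and such an element is a cocycle if and only if $\tau'$ is a cocycle modulo $q$. Hence $H_{q^j}[q]\simeq H_q$. In particular $H_{q^s}=0$ if $\beta_q=0$, and in general $|S_{q^j}|\le q^{e\beta_q}$. This settles the case $e=0$.

Suppose $e>0$. By assumption $H_{q^s}$ is a free submodule, necessarily of rank $\beta_q$, of the free $\Z/q^v$-module $q^{s-v}N/q^sN$. It is a direct summand, because $\Z/q^v$ is injective as a module over itself. So its image in $q^{s-v}N/q^jN$ has order $q^{e\beta_q}$. This image is also the image of $H_n$, and it lies in $S^0_{q^j}$ by Lemma \ref{l2}. Together with the upper bound above, this completes the proof.
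\endproof

\section{Milnor fiber boundaries and local Laplacians} \label{s2}

Homology is taken with integer coefficients. For $\epsilon>0$ small enough we have $\partial F=\{x\in\C^3\mid\|x\|=1,\ f(x)=\epsilon\}$. The projection $\{f=\epsilon\}\to U$ is the cyclic cover associated with the homomorphism
$$\phi:H_1(U)\to\Z/n$$
sending the meridian of each line to 1. Under this projection, $\partial F$ is the inverse image of
$$M=\{[x]\in\PP^2\mid|f(x)|=\epsilon\|x\|^n\}.$$
By \cite{Du}, $M$ is the boundary of a regular neighborhood of the union of the lines. Blowing up all the points of $P$ gives the following standard description of $M$, see Jiang and Yau \cite{JY}, Hironaka \cite{H}, and Cohen and Suciu \cite{CS}.

\medskip

(A) The manifold $M$ is a union of pieces $M_p$, $p\in P$, and $M_\ell$, $\ell\in\A$, glued along tori $T_{p\ell}=M_p\cap M_\ell$, one for each incident pair $p\in\ell$.

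\medskip

(B) The piece $M_p$ is the exterior of the link cut out by $\A_p$ on a small sphere around $p$. The Hopf map makes it a circle bundle over a sphere with $\mu_p$ holes. The meridians $x_{p\ell}$ identify $H_1(M_p)$ with $\Z^{\A_p}$, and the class of the fiber is $y_p=\sum_\ell x_{p\ell}$. The meridian and the fiber form a basis of $H_1(T_{p\ell})$.

\medskip

(C) The piece $M_\ell$ is an oriented circle bundle over a sphere with $k_\ell=|P\cap\ell|$ holes, whose fiber $x_\ell$ is the meridian of $\ell$. The group $H_1(M_\ell)$ is generated by $x_\ell$ and the classes $y_p$, $p\in\ell$, with the single relation $\sum_{p\in\ell}y_p=(k_\ell-1)x_\ell$.

\medskip

We denote by a tilde the inverse image in $\partial F$ of any of these subspaces. Each of them contains a meridian, so all these inverse images are connected. Since $\phi(y_p)=\mu_p$, the group $H_1(\wt T_{p\ell})$ is the sublattice of $H_1(T_{p\ell})$ with basis
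$$a_{p\ell}=nx_{p\ell},\qquad c_{p\ell}=\mu_px_{p\ell}-y_p.$$
In $H_1(M_p)$ one has $c_{p\ell}=\Om_p(x_{p\ell})$, which explains the role of the Laplacians.

\begin{lem} \label{l3}
The group $H_1(\wt M_\ell)$ is free, with basis the classes $c_{p\ell}$ for $p\in\ell$. For every $p\in\ell$ one has $a_{p\ell}=\sum_{p'\in\ell}c_{p'\ell}$ in this group.
\end{lem}

\proof
The group $\pi_1(M_\ell)$ is the product of a free group $\Phi$ and of the cyclic group generated by the fiber. As $\phi(x_\ell)=1$, we can multiply the generators of $\Phi$ by powers of the fiber and assume that $\phi$ vanishes on $\Phi$. Then $\pi_1(\wt M_\ell)=\Phi\times n\Z$, so $H_1(\wt M_\ell)$ maps isomorphically onto the kernel of $\phi$ in $H_1(M_\ell)$. This kernel is free of rank $k_\ell$, and it is generated by $nx_\ell$ and the classes $c_{p\ell}$. Finally $\sum_{p\in\ell}\mu_p=n-1+k_\ell$, hence (C) gives $\sum_{p\in\ell}c_{p\ell}=nx_\ell$.
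\endproof

\begin{lem} \label{l4}
Let $G_p\subset H_1(\wt M_p)$ be the image of $H_1(\partial\wt M_p)$. Then $G_p$ is a direct summand, with a free complement of rank $(\mu_p-2)(g_p-1)$. The covering map sends $G_p$ isomorphically onto $n\Z^{\A_p}+\Om_p(\Z^{\A_p})$.
\end{lem}

\proof
The quotient of $\Z/n$ by $\phi(y_p)$ has order $g_p$. So $\wt M_p$ is an oriented circle bundle over a connected surface $C$, which is an unramified cover of degree $g_p$ of the sphere with $\mu_p$ holes. Each $\wt T_{p\ell}$ is connected, hence $C$ has $\mu_p$ boundary circles. From $\chi(C)=g_p(2-\mu_p)$ we see that the genus of $C$ is $(\mu_p-2)(g_p-1)/2$.

Since $C$ has nonempty boundary, $\wt M_p\simeq C\times S^1$. It follows that $G_p$ is free of rank $\mu_p$ and has a complement as stated. Its image in $\Z^{\A_p}$ is generated by the classes $a_{p\ell}$ and $c_{p\ell}$, so it equals $n\Z^{\A_p}+\Om_p(\Z^{\A_p})$. This group also has rank $\mu_p$, and therefore the map is injective on $G_p$.
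\endproof

\begin{prop} \label{p2}
The group $H_1(\partial F)$ has rank $\sum_p\bigl(1+(\mu_p-2)g_p\bigr)$, and its torsion subgroup $T$ satisfies
$$T\oplus\Z/n\simeq I^\perp/I.$$
\end{prop}

\proof
Let $\Gamma$ be the incidence graph of $\A$, with vertex set $\A\sqcup P$. It is connected and $b_1(\Gamma)=\sum_p(\mu_p-1)-(n-1)$. The Mayer--Vietoris sequence reads
$$\bigoplus_{p\in\ell}H_1(\wt T_{p\ell})\to\bigoplus_pH_1(\wt M_p)\oplus\bigoplus_\ell H_1(\wt M_\ell)\to H_1(\partial F)\to H_1(\Gamma)\to0.$$
By Lemma \ref{l4} we get
\begin{equation} \label{e8}
H_1(\partial F)\simeq G\oplus H_1(\Gamma)\oplus\bigoplus_p\Z^{(\mu_p-2)(g_p-1)},
\end{equation}
where $G$ is the quotient of $(nV+\Om V)\oplus\bigoplus_\ell H_1(\wt M_\ell)$ obtained by identifying the two images of each class $a_{p\ell}$ and of each class $c_{p\ell}$.

By Lemma \ref{l3}, the identifications coming from the $c_{p\ell}$ just eliminate the summands $H_1(\wt M_\ell)$. The identification coming from $a_{p\ell}$ then becomes
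$$nx_{p\ell}=\sum_{p'\in\ell}\Om(x_{p'\ell})=\Om\iota\pi(x_{p\ell}).$$
Thus
$$G=(nV+\Om V)/L,\qquad\text{where } L=(n-\Om\iota\pi)(V).$$

Let $K=\pi^{-1}(\Z\one)\subset V$. The equality \eqref{e2} gives $\pi(n-\Om\iota\pi)(x_{p\ell})=\one$, so $L\subset K$. Since $\Om\iota(\one)=0$, the operator $n-\Om\iota\pi$ is the multiplication by $n$ on $K$. Hence
$$nK\subset L\subset K.$$
As $V/K\simeq\Z^{\A}/\Z\one$ is free of rank $n-1$, the group $G$ has rank $n-1$ and its torsion subgroup is
$$T=\bigl(K\cap(nV+\Om V)\bigr)/L.$$
The claim on the rank now follows from \eqref{e8}.

We have $K\cap nV=nK\subset L$, so we may compute $T$ after reducing modulo $nV$. The image of $L$ in $V/nV$ is $\delta(R^{\A})$, since $\pi$ is onto. The image of $K\cap(nV+\Om V)$ is contained in $I^\perp$ by \eqref{e5}. It is all of $I^\perp$: if $u\in\Om V$ and $\pi(u)\in\Z\one+n\Z^{\A}$, then we can add to $u$ an element of $nV$ to get an element of $K$. Therefore
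$$T\simeq I^\perp/\delta(R^{\A}).$$

Finally, fix a line $\ell$. The group $\delta(R^{\A})/I$ is generated by $\delta e_\ell$, and $\langle\delta e_\ell,\delta e_\ell\rangle=-1$ by \eqref{e4}. The homomorphism $I^\perp/I\to R$, $w\mapsto\langle w,\delta e_\ell\rangle$, is well defined by \eqref{e5}, and it is an isomorphism on $\delta(R^{\A})/I$. So this subgroup is a direct summand of $I^\perp/I$, isomorphic to $\Z/n$, with quotient $T$.
\endproof

\begin{rk} \label{r2}
The value of the rank in Proposition \ref{p2} is the one found in \cite{NS}. The proof also shows that $T$ lies in the subgroup generated by the homology of the tori $\wt T_{p\ell}$. The deck transformations act on these tori by translations, so the monodromy of $f$ acts trivially on $T$.
\end{rk}

\section{Torsion and locally liftable cocycles} \label{s3}

It remains to compute $I^\perp/I$. The subgroup $I$ need not be a direct summand of $W$, and the following lemma takes this into account.

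\begin{lem} \label{l5}
For any positive divisor $m$ of $n$ one has
$$|(I^\perp/I)[m]|=|W[m]|\cdot\frac{|I\cap mW|}{|I|}\cdot\frac{|I\cap mI^\perp|}{|I|}.$$
\end{lem}

\proof
Let $X=\{w\in W\mid mw\in I\}$. Then $|X|=|W[m]|\,|I\cap mW|$ and $(I^\perp/I)[m]=(X\cap I^\perp)/I$. A vector $w$ is orthogonal to $mI^\perp$ if and only if $mw\in I^{\perp\perp}=I$. Hence $X=(mI^\perp)^\perp$ and $X\cap I^\perp=(mI^\perp+I)^\perp$. This gives
$$|X\cap I^\perp|=\frac{|W|\,|I\cap mI^\perp|}{|mI^\perp|\,|I|}=|X|\cdot\frac{|I\cap mI^\perp|}{|I|},$$
and it remains to divide by $|I|$.
\endproof

We can now answer the question of N\'emethi and Szil\'ard.

\begin{thm} \label{t1}
Let $\A$ be an arrangement of $n\ge2$ lines in $\PP^2$, having $b$ intersection points $p$, of multiplicities $\mu_p$, and set $n_p=n/\gcd(n,\mu_p)$. Let $T$ be the torsion subgroup of $H_1(\partial F,\Z)$. Then $nT=0$ and, for every positive divisor $m$ of $n$,
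\begin{equation} \label{e9}
|T[m]|=m^{\,b-2n+3}\cdot|S_m|\cdot|S^0_m|\cdot\prod_p\gcd(m,n_p)^{\mu_p-2},
\end{equation}
where $S_m$ is the group of locally liftable classes modulo $m$ and $S^0_m$ is the radical of the form $B_m$.

These numbers determine $T$. Namely, if $q$ is a prime and $q^j$ divides $n$, $j\ge1$, then the $q$-primary part of $T$ has exactly $\log_q\bigl(|T[q^j]|/|T[q^{j-1}]|\bigr)$ cyclic summands of order at least $q^j$.
\end{thm}

\proof
Proposition \ref{p2} shows that $T$ is an $R$-module and that $m\,|T[m]|=|(I^\perp/I)[m]|$. By \eqref{e3},
$$|W[m]|=m^b\prod_p\gcd(m,n_p)^{\mu_p-2}.$$
Inserting this and \eqref{e7} in Lemma \ref{l5}, we obtain \eqref{e9}. The last claim holds in any finite abelian group.
\endproof

\begin{cor} \label{c1}
The order of $T$ is given by the formula \eqref{e0}.
\end{cor}

\proof
Take $m=n$ in \eqref{e9}, note that $S_n=S_n^0=H_n$, and use \eqref{e1}.
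\endproof

\begin{cor} \label{c2}
Let $q$ be a prime dividing $n$, and let $s$, $v_p$, $v$ be as in Proposition \ref{p1}. Assume that $H_{q^s}$ is a free $\Z/q^v$-module, for instance that $v\le 1$ or $\beta_q=0$. Then the $q$-primary part $T_{(q)}$ of $T$ is determined by
\begin{multline*}
T_{(q)}\oplus(\Z/q^s)^{2n-3}\oplus(\Z/q^{s-v})^{2\beta_q}\\
\simeq(\Z/q^s)^{b+2\beta_q}\oplus\bigoplus_p(\Z/q^{s-v_p})^{\mu_p-2}.
\end{multline*}
In particular, if $q^2$ does not divide $n$, then $T_{(q)}$ is a vector space over $\Z/q$ of dimension
$$\chi+2\beta_q-\sum_{q\mid\mu_p}(\mu_p-2).$$
\end{cor}

\proof
By \eqref{e9} and Proposition \ref{p1}, for $1\le j\le s$ the number $\log_q|T[q^j]|$ equals
$$j(b-2n+3)+2\beta_q\bigl(j-\min(j,s-v)\bigr)+\sum_p(\mu_p-2)\min(j,s-v_p).$$
So the two groups in the statement, which are killed by $q^s$, have the same number of elements killed by $q^j$ for each $j$. Hence they are isomorphic. For $s=1$, use \eqref{e1} and recall from Proposition \ref{p1} that $\beta_q=0$ when $v=0$.
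\endproof

\begin{cor} \label{c3}
If $\gcd(n,\mu_p)=1$ whenever $\mu_p\ge3$, then $T\simeq(\Z/n)^{\chi}$.
\end{cor}

\proof
For each prime $q$ dividing $n$ we have $v=0$, hence $\beta_q=0$. Apply Corollary \ref{c2} and \eqref{e1}.
\endproof

For a generic arrangement, Corollary \ref{c3} is the theorem of Sugawara \cite{Su1}.

\begin{ex} \label{ex1}
(i) The braid arrangement has 6 lines, 4 triple points and 3 double points. Here $\chi=2$, $\beta_2=0$ and $\beta_3=1$, so $H_1(\partial F)\simeq\Z^{19}\oplus(\Z/2)^2$.

(ii) Consider an arrangement of 9 lines with 9 triple points and 9 double points, and the graph on $\A$ in which two lines are joined when they meet in a double point. A cocycle is constant on each connected component of this graph. For the Pappus arrangement the graph consists of three triangles, each triple point lies on one line from each triangle, and $\beta_3=1$. For the non-Pappus arrangement whose graph is a 9-cycle, $\beta_3=0$. Corollary \ref{c2} gives respectively
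$$\Z^{45}\oplus(\Z/9)^5\oplus(\Z/3)^7\qquad\text{and}\qquad\Z^{45}\oplus(\Z/9)^3\oplus(\Z/3)^9.$$

(iii) The Hesse arrangement has 12 lines, 9 quadruple points and 12 double points. The cocycles modulo 4 are the vectors which are constant on each of the four triangles, the four values having sum zero. So $H_4\simeq(\Z/4)^2$, and
$$H_1(\partial F)\simeq\Z^{93}\oplus(\Z/4)^4\oplus(\Z/3)^{18}.$$
\end{ex}

\begin{ex} \label{ex2}
The icosidodecahedral arrangement, studied by Yoshinaga \cite{Y}, is not covered by Corollary \ref{c2}. It is the union of a set $\A'$ of 6 lines and a set $\A''$ of 10 lines. Any two lines of $\A'$ meet in a quadruple point, which lies on two lines of $\A''$. Besides these 15 points there are 30 double points, and they connect all the lines of $\A''$.

We may normalize a cocycle to be zero on $\A''$. By Lemma \ref{l1}, it is locally liftable if and only if its values on $\A'$ are divisible by 4 and any two of them have sum zero. Hence $S_2=S_4=0$ and $S_8\simeq S_{16}\simeq\Z/2$.

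Let $\one'$ be the characteristic vector of $\A'$ and let $\ell$ be any line. The generator of $S_8$ is represented by $\tau=4\cdot\one'+8e_\ell\in R_0^{\A}$. At a quadruple point we have $(4,4,0,0)=(4,-4,0,0)+8(0,1,0,0)$. So $\delta\tau=8(w+\delta e_\ell)$ for a vector $w\in W$ with $\langle w,w\rangle=15\cdot3$. It follows that
$$B_8(\tau,\tau)=8\bigl(45+2\langle w,\delta e_\ell\rangle-1\bigr)=0\quad\text{in }\Z/16.$$
By \eqref{e9}, the values of $\log_2|T[2^j]|$ for $j=1,2,3,4$ are $46,92,110,126$. Therefore
$$T\simeq(\Z/4)^{28}\oplus(\Z/8)^2\oplus(\Z/16)^{16}.$$
\end{ex}

Recall that $\A$ is a {\it pencil} if it has a point of multiplicity $n$, and a {\it near-pencil} if it has a point of multiplicity $n-1$. Example \ref{ex1} (i) shows that $T_{(q)}$ may vanish, for a prime $q$ dividing $n$, for other arrangements as well. However, this cannot happen for all these primes at once.

\begin{thm} \label{t2}
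The group $H_1(\partial F,\Z)$ is torsion free if and only if $\A$ is a pencil or a near-pencil.
\end{thm}

\proof
For a pencil we have $\chi=2-n$ and $H_n=N$, so $|T|=1$ by \eqref{e0}. For a near-pencil we have $\chi=0$, and Corollary \ref{c3} applies.

Assume now that $T=0$ and that $\A$ is neither a pencil nor a near-pencil. Let $p_0$ be a point of maximal multiplicity $\mu$ and set $r=n-\mu\ge2$. On each of the $\mu$ lines through $p_0$, the sum of the numbers $\mu_p-1$ over the points $p\ne p_0$ equals $r$. Hence \eqref{e1} gives
\begin{equation} \label{e10}
\chi\ge3-2n+(\mu-1)+\mu r=(\mu-2)(r-1).
\end{equation}
So $\chi>0$ if $\mu\ge3$. If $\mu=2$, then $n\ge4$ and again $\chi=\binom{n-2}{2}>0$.

Write $n=Q_1\cdots Q_k$, where the $Q_i$ are powers of distinct primes $q_i$, and set $D_i=\sum_{Q_i\mid\mu_p}(\mu_p-2)$. The prime $q_i$ divides $n_p$ exactly when $Q_i$ does not divide $\mu_p$. So \eqref{e9} and \eqref{e1} give $|T[q_i]|\ge q_i^{\chi-D_i}$, and therefore
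\begin{equation} \label{e11}
0<\chi\le D_i\qquad\text{for } i=1,\dots,k.
\end{equation}
No $\mu_p$ is divisible by all the $Q_i$, as $\mu_p<n$. Adding the inequalities \eqref{e11}, we get
$$k\chi\le(k-1)\sum_p(\mu_p-2)=(k-1)(\chi+2n-3-b).$$
Since $\A$ is not a pencil, $b\ge n$ by the theorem of de Bruijn and Erd\H os \cite{BE}. Thus $k\ge2$ and
\begin{equation} \label{e12}
\chi\le(k-1)(n-3).
\end{equation}

Let $Q$ be the largest of the $Q_i$. By \eqref{e11} there is a point $p$ whose multiplicity is divisible by $Q$, so $\mu\ge Q$. If $p=p_0$, then $Q$ divides $r$. If $p\ne p_0$, then $Q\le\mu_p\le r+1$. In both cases $r\ge Q-1$. The two factors on the right of \eqref{e10} are thus at least $Q-2$, and their sum is $n-3$. Combining this with \eqref{e12}, we obtain
\begin{equation} \label{e13}
(Q-2)(n-Q-1)\le(k-1)(n-3).
\end{equation}

Case 1. Suppose $k\ge3$. Then $Q\ge2k-1$ and $n\ge6Q$. Hence $Q-2\ge\frac32(k-1)$ and $n-Q-1\ge\frac56n-1$. The left side of \eqref{e13} is at least $(k-1)(\frac54n-\frac32)$, a contradiction.

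Case 2. Suppose $k=2$ and $Q\ge4$. Since $n\ge2Q$, the left side of \eqref{e13} is at least $n-2$, again a contradiction.

Case 3. Suppose $k=2$ and $Q=3$, that is $n=6$. The inequality \eqref{e11} for $Q_i=2$ gives a point of multiplicity 4, so $\mu=4$, and $\chi\ge2$ by \eqref{e10}. Any triple point lies on both lines missing $p_0$, so there is at most one triple point. This contradicts \eqref{e11} for $Q_i=3$.
\endproof

It is not known whether $b_1(F)$ is determined by the intersection lattice in general. The groups $H_q$ are the main combinatorial tool in the study of this question, so \eqref{e0} gives the following relations between the Milnor fiber and its boundary.

\begin{cor} \label{c4}
(i) Assume that $3$ divides $n$ and that $\A$ has only double and triple points, with $t_3$ triple points. Then
$$b_1(F)=n-1+t_3+\log_3\frac{|T|}{n^{\chi}}.$$

(ii) For any arrangement, $|T|\ge n^\chi\prod_pg_p^{2-\mu_p}$. If equality holds and $\A$ is not a pencil, then the monodromy on $H^1(F,\C)$ is trivial and $b_1(F)=n-1$.
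\end{cor}

\proof
(i) By Proposition \ref{p1} we have $|H_n|=3^{\beta_3}$, so \eqref{e0} becomes $|T|=n^\chi3^{2\beta_3-t_3}$. On the other hand, Papadima and Suciu \cite{PS2} proved that $b_1(F)=n-1+2\beta_3$ for arrangements with only double and triple points.

(ii) The inequality follows from \eqref{e0}, and equality means that $\beta_q=0$ for all the primes $q$ dividing $n$. Let $\lambda\ne1$ be an eigenvalue of the monodromy on $H^1(F,\C)$. Its order divides $n$. Since $\A$ is not a pencil, this order is at most 5 by the theorem of Xie, Yu and Zheng \cite{XYZ}, so it is a power of a prime $q$. The multiplicity of such an eigenvalue is at most $\beta_q$, see \cite{PS1}, Theorem 11.3. This is a contradiction. Hence the monodromy is trivial and $b_1(F)=b_1(U)=n-1$.
\endproof

\end{document}
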